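# The optimal stability of Wigner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuesta and Wolf asked how the distance from an approximate Wigner symmetry of $\mathbb C^d$ to the linear maps depends on $d$. The known upper and lower bounds were exponentially far apart. We prove that a self-map of the pure states that preserves transition probabilities up to $\varepsilon$ is within $C\varepsilon\log d$ of a unitary or antiunitary conjugation. For maps into a larger Hilbert space the bound is $C\sqrt\varepsilon\log d$. Both bounds are optimal in $\varepsilon$ and $d$ simultaneously. If the values may be arbitrary Hermitian matrices, the dependence is polynomial instead: the rates are $\varepsilon d$ and $\sqrt{\varepsilon d}$, up to a logarithmic factor.

## 1. The problem and the results

We write $x^*y$ for the inner product, $|x|$ for the norm, and $P_x=xx^*$ for the projection onto a unit vector $x$. Let $\mathcal P(H)$ be the set of rank-one projections on a complex Hilbert space $H$, and put $\mathcal P_d=\mathcal P(\mathbb C^d)$. Let $\mathrm{Herm}_d$ be the real space of Hermitian $d\times d$ matrices. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. The constants $c,C>0$, and those implicit in $O(\cdot)$, are absolute. For operators, $O(\cdot)$ refers to the operator norm.

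A map $f$ from $\mathcal P(H)$ to the finite-rank Hermitian operators on a Hilbert space $K$ is an **$\varepsilon$-symmetry** if
$$|\operatorname{tr}f(P)f(Q)-\operatorname{tr}PQ|\le\varepsilon\qquad(P,Q\in\mathcal P(H)).$$
No continuity, measurability or bijectivity is assumed. A **Wigner map** is a map $P_x\mapsto P_{Ux}$, where $U:H\to K$ is a linear or conjugate-linear isometry. Wigner's theorem says that the $0$-symmetries $\mathcal P(H)\to\mathcal P(K)$ are the Wigner maps.

For $H=\mathbb C^d$ put
$$\Delta(f)=\inf_T\ \sup_{P\in\mathcal P_d}\|f(P)-T(P)\|,$$
where $T$ runs over the real-linear maps from $\mathrm{Herm}_d$ to the operators on $K$. Define $\Delta_2(f)$ in the same way with $\|\cdot\|_2$, and $\Delta_W(f)$ by allowing only Wigner maps $T$. Rank-one projections satisfy $\|P-Q\|_1=\sqrt2\|P-Q\|_2=2\|P-Q\|$. Hence $\Delta\le\Delta_2\le\sqrt2\,\Delta_W$ for maps with values in $\mathcal P(K)$.

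### Previous results

Stability in each fixed finite dimension is due to Ilišević and Turnšek [5].

Cuesta and Wolf [2] proved $\Delta_2(f)\le4d\sqrt\varepsilon$ for $\varepsilon$-symmetries $f:\mathcal P_d\to\mathrm{Herm}_d$. For $d\ge e^{4\pi/\varepsilon}+1$ they constructed an $\varepsilon$-symmetry $f:\mathcal P_d\to\mathcal P_d$ with $\Delta(f)\ge1/3$. They asked for the optimal dependence on the dimension in estimates of the form $\Delta(f)\le\kappa(d)\varepsilon^p$.

The best upper bound I know is Cuesta's [1]. For $f:\mathcal P_d\to\mathcal P_d$ it reads
$$\Delta_2(f)\le(C\log_2d)^{2+\frac12\log_2\log_22d}\sqrt{d\varepsilon}.$$
That paper leaves the exponential gap open and explains why its method cannot go below $\sqrt d$.

Looi [7] recently proved dimension-free stability for surjective approximate isometries of the whole positive trace-class cone. For the mixed state space, [7] shows that dimension-free stability fails and obtains a modulus in each fixed dimension by compactness.

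### New results

Throughout, $d\ge2$ and $0<\varepsilon\le1$.

**Theorem A (values in the pure states).**

1. Every $\varepsilon$-symmetry $f:\mathcal P_d\to\mathcal P_d$ satisfies
$$\Delta_W(f)\le C\min\{1,\varepsilon\log d\}.$$
There is one with $\Delta(f)\ge c\min\{1,\varepsilon\log d\}$.
2. If $\dim K\ge d$, every $\varepsilon$-symmetry $f:\mathcal P_d\to\mathcal P(K)$ satisfies
$$\Delta_W(f)\le C\min\{1,\sqrt\varepsilon\log d\}.$$
For $K=\mathbb C^{2d}$ there is one with $\Delta(f)\ge c\min\{1,\sqrt\varepsilon\log d\}$.
3. Let $H$ have any dimension and let $f:\mathcal P(H)\to\mathcal P(H)$ be a surjective $\varepsilon$-symmetry. Then $\Delta_W(f|_{\mathcal P(E)})\le C\varepsilon\log d$ for every $d$-dimensional subspace $E\subset H$.

**Theorem B (Hermitian values).**

1. Every $\varepsilon$-symmetry $f:\mathcal P_d\to\mathrm{Herm}_d$ satisfies
$$\Delta(f)\le\Delta_2(f)\le\min\{\sqrt2,(2d+1)\varepsilon\}.$$
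There is one with $\Delta(f)\ge c\min\{1,\varepsilon d/\log d\}$.
2. For every $n$, every $\varepsilon$-symmetry $f:\mathcal P_d\to\mathrm{Herm}_n$ satisfies
$$\Delta_2(f)\le\sqrt{(d+1)\varepsilon}.$$
For $n=2d$ there is one with $\Delta(f)\ge c\min\{1,\sqrt{\varepsilon d/\log d}\}$.

These theorems close the exponential gap in both formulations of the question, and they close it at opposite ends. Let $0<p\le1$. For self-maps of $\mathcal P_d$, the optimal $\kappa(d)$ has order exactly $(\log d)^p$. For maps into $\mathrm{Herm}_d$, it lies between $c(d/\log d)^p$ and $Cd^p$. To see this, use $\min\{1,t\}\le t^p$ for the upper bounds, and take $\varepsilon=\min\{1,1/\log d\}$ and $\varepsilon=(\log d)/d$, respectively, for the lower bounds. I do not determine the remaining logarithmic factor in Theorem B.

### Method

Molnár [8] proves Wigner's theorem by lifting $f$ to the map $\sum\lambda_jP_j\mapsto\sum\lambda_jf(P_j)$. He shows that the lift is well defined by testing against the range of $f$, and that it is a Jordan homomorphism. He then recovers $U$ by applying lifted rank-one operators to a fixed vector.

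We make this idea quantitative. The Jordan identity is needed only on $2\times2$ corners, where it costs an absolute constant. This reduces the problem from the trace class to an almost additive map between Hilbert spaces, where a theorem of Kalton [6] loses only $\log d$. The Borsuk–Ulam theorem replaces Molnár's surjectivity hypothesis.

## 2. The approximate Jordan lift

Call $f:\mathcal P(H)\to\mathcal P(K)$ **$\eta$-admissible** if it is an $\eta$-symmetry and, for all finite real linear combinations,
$$\sum_j\lambda_jP_j=0\quad\Longrightarrow\quad\Big\|\sum_j\lambda_jf(P_j)\Big\|\le\eta\sum_j|\lambda_j|.\tag{1}$$

**Lemma 1.** Let $f:\mathcal P(H)\to\mathcal P(K)$ be an $\varepsilon$-symmetry.

(a) The map $f$ is $\sqrt\varepsilon$-admissible.

(b) If every element of $\mathcal P(K)$ is within $1/4$ in operator norm of a value of $f$, then $f$ is $2\varepsilon$-admissible.

*Proof.* Let $\sum\lambda_jP_j=0$ and $D=\sum\lambda_jf(P_j)$. As in [2],
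$$\|D\|^2\le\operatorname{tr}D^2=\sum_{i,j}\lambda_i\lambda_j\big(\operatorname{tr}f(P_i)f(P_j)-\operatorname{tr}P_iP_j\big)\le\varepsilon\Big(\sum_j|\lambda_j|\Big)^2.$$
This proves (a). For (b), choose $Q\in\mathcal P(K)$ with $|\operatorname{tr}DQ|=\|D\|$, and then $P$ with $\|f(P)-Q\|_1\le1/2$. Then
$$\tfrac12\|D\|\le|\operatorname{tr}Df(P)|=\Big|\sum_j\lambda_j\big(\operatorname{tr}f(P_j)f(P)-\operatorname{tr}P_jP\big)\Big|\le\varepsilon\sum_j|\lambda_j|.\qquad\square$$

For the rest of this section, let $f:\mathcal P_d\to\mathcal P(K)$ be $\eta$-admissible, with $\eta>0$ below a small absolute constant. Fix a unit vector $e\in\mathbb C^d$ and write $f(P_e)=p=uu^*$ and $p^\perp=I-p$. For a unit vector $z\perp e$, define
$$J_z=f(P_{(e+z)/\sqrt2})-f(P_{(e-z)/\sqrt2}),\qquad Az=p^\perp J_zu\in u^\perp.$$
Thus $J_z$ is the lift of
$$P_{(e+z)/\sqrt2}-P_{(e-z)/\sqrt2}=ez^*+ze^*.$$

Since $J_{-z}=-J_z$ and $\|J_z\|\le1$, we can extend $A$ to $e^\perp$ so that $A(tx)=tAx$ for $t\in\mathbb R$, and then $|Ax|\le|x|$. The expression $ez^*+ze^*$ is real-linear in $z$, so (1) gives
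$$|A(x+y)-Ax-Ay|\le2\eta\big(|x+y|+|x|+|y|\big).\tag{2}$$

**Lemma 2.** For every unit vector $z\perp e$,
$$|Az|=1+O(\eta),\qquad A(iz)=\pm iAz+O(\eta),\tag{3}$$
where the sign may depend on $z$. Moreover, for real $r,s$ with $r^2+s^2=1$,
$$f(P_{re+sz})=(ru+sAz)(ru+sAz)^*+O(\eta).\tag{4}$$

*Proof.* Put $J=J_z$, $a=Az$ and $q=f(P_z)$, and let $M(r,s)=r^2p+rsJ+s^2q$. By (1),
$$f(P_{re+sz})=M(r,s)+O(\eta)\qquad(r^2+s^2=1).\tag{5}$$
The left side is a projection. Hence the homogeneous quartic $M(r,s)^2-(r^2+s^2)M(r,s)$ is $O(\eta)$ on the unit circle. Its coefficients are fixed linear combinations of its values at five fixed points of the circle, so they are also $O(\eta)$. The coefficients of $r^3s$ and $r^2s^2$ give the approximate Jordan identities
$$pJ+Jp=J+O(\eta),\qquad J^2+pq+qp=p+q+O(\eta).\tag{6}$$

Compressing the first identity by $p$ and by $p^\perp$ shows that $pJp$ and $p^\perp Jp^\perp$ are $O(\eta)$. Therefore
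$$J=au^*+ua^*+O(\eta),\qquad J^2=aa^*+|a|^2p+O(\eta).\tag{7}$$

Write $q=vv^*$ with $v=\beta u+w$ and $w\perp u$. Then $|\beta|^2=\operatorname{tr}pq\le\eta$, so $|w|=1+O(\eta)$. Compressing the second identity in (6) by $p^\perp$ gives
$$aa^*=ww^*+O(\eta).$$
Taking norms yields $|a|=1+O(\eta)$. Applying both sides to $w$ yields $w=(a^*w)a+O(\eta)$, and so $|a^*w|=1+O(\eta)$. After multiplying $v$ by a scalar of modulus one, we may assume that $w=a+O(\eta)$.

Since $P_{iz}=P_z$, the same argument applies to $iz$ with the same $q$. It gives $A(iz)=\omega a+O(\eta)$ with $|\omega|=1$. By (2), the unit vector $\zeta=(z+iz)/\sqrt2$ satisfies
$$\sqrt2A\zeta=(1+\omega)a+O(\eta).$$
We already know that $|A\zeta|=1+O(\eta)$. Thus $|1+\omega|^2=2+O(\eta)$, which means that $\omega=\pm i+O(\eta)$. This proves (3).

It remains to improve $|\beta|\le\sqrt\eta$ to $\beta=O(\eta)$. The four vectors $(e\pm z)/\sqrt2$ and $(e\pm iz)/\sqrt2$ all have transition probability $1/2$ with $z$. Hence $v^*J_zv$ and $v^*J_{iz}v$ have modulus at most $2\eta$. By (7), applied to $z$ and to $iz$,
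$$v^*J_zv=2\operatorname{Re}\beta+O(\eta),\qquad v^*J_{iz}v=2\operatorname{Re}(\omega\beta)+O(\eta).$$
So $\beta=O(\eta)$, and $q=aa^*+O(\eta)$. Substituting this and (7) into (5) gives (4). $\square$

**Lemma 3.** There is a continuous real-homogeneous map $B$ from $e^\perp$ into a finite-dimensional subspace of $u^\perp$ such that
$$|Bx-Ax|\le9\eta|x|,\qquad|B(x+y)-Bx-By|\le22\eta(|x|+|y|).$$

*Proof.* For unit vectors $x,y$, inequality (2) gives $|Ax-Ay|\le|x-y|+8\eta$. Cover the unit sphere of $e^\perp$ by finitely many open balls of radius $\eta$, with centres $z_j$ on the sphere. Let $(\phi_j)$ be a continuous partition of unity subordinate to this cover.

On the sphere, $z\mapsto\sum_j\phi_j(z)Az_j$ is within $9\eta$ of $A$. Since $A$ is odd, the same is true of the odd part of this map. Let $B$ be the homogeneous extension of that odd part. The second inequality follows from the first and (2). $\square$

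## 3. Linear approximation in Euclidean spaces

The first lemma is a standard minimax argument.

**Lemma 4.** Let $S$ span a finite-dimensional real vector space, and let $g:S\to\mathbb R^m$. Suppose that for each finitely supported probability measure $\mu$ on $S$ there is a linear map $L$ with $\int|g-L|^2d\mu\le M^2$. Then there is a linear map $L$ with $\sup_S|g-L|\le M$.

*Proof.* Fix a finite set $S_0\subset S$ and $M'>M$. The set
$$\mathcal R=\{r\in\mathbb R^{S_0}:\text{for some linear }L,\ r_s\ge|g(s)-Ls|^2\text{ for all }s\in S_0\}$$
is convex. Suppose it misses the open convex set $(-\infty,M'^2)^{S_0}$. A separating functional then has nonnegative coefficients. After normalisation it is a probability measure $\mu$ with $\int|g-L|^2d\mu\ge M'^2$ for all $L$, contrary to the hypothesis.

Thus the closed sets $\{L:|g(s)-Ls|\le M'\}$, for $s\in S$ and $M'>M$, have the finite intersection property. Their intersection over a basis contained in $S$, with $M'$ fixed, is compact. So they have a common point. $\square$

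The next lemma is essentially Kalton's theorem [6]. We include a proof. It combines the dyadic estimate of Enflo, Lindenstrauss and Pisier [3], Carathéodory's reduction of the number of vectors, and the Gaussian argument behind Maurey's extension theorem.

**Lemma 5.** Let $n\ge2$, and let $B:\mathbb R^n\to\mathbb R^m$ be continuous and real-homogeneous, with
$$|B(x+y)-Bx-By|\le\delta(|x|+|y|).$$
Put $k=\lceil\log_2(n(n+1)/2)\rceil$. Then some linear map $L$ satisfies $|Bx-Lx|\le2\sqrt2\,k\delta|x|$ for all $x$.

*Proof.* Let $\mu$ be a finitely supported probability measure on the unit sphere, and let $\Sigma=\int xx^{T}d\mu$. Choose a linear $L$ minimising $\mathbb E|B(G)-LG|^2$, where $G$ is a centred Gaussian vector with covariance $\Sigma$. By Lemma 4, it suffices to prove
$$\int|B-L|^2d\mu\le8k^2\delta^2.$$

The nonnegative measures on $\operatorname{supp}\mu$ with second moment $\Sigma$ all have mass $\operatorname{tr}\Sigma=1$. They form a polytope defined by $n(n+1)/2$ linear equations, so its extreme points have at most $2^k$ atoms. Since $L$ depends only on $\Sigma$, we may assume that $\mu=\sum_{i=1}^{2^k}p_i\delta_{x_i}$, with zero weights allowed.

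Let $g_i$ be independent standard Gaussian variables, and put
$$G_I=\sum_{i\in I}g_i\sqrt{p_i}\,x_i,\qquad G=G_{\{1,\dots,2^k\}},\qquad Z=\sum_ig_i\sqrt{p_i}\,Bx_i.$$
For a dyadic interval $I$ with halves $I'$ and $I''$, let $D_I=B(G_I)-B(G_{I'})-B(G_{I''})$. Then
$$B(G)-Z=\sum_ID_I,\qquad\mathbb E|D_I|^2\le2\delta^2\sum_{i\in I}p_i.$$
On each of the $k$ dyadic levels the $D_I$ are independent, and they have mean zero because $B$ is odd. Each level therefore contributes at most $\sqrt2\,\delta$ in $L^2$, so
$$\|B(G)-Z\|_{L^2}\le\sqrt2\,k\delta.$$

The pair $(G,Z)$ is jointly Gaussian and centred, so $\mathbb E[Z\mid G]$ is linear in $G$. By the choice of $L$,
$$\|B(G)-LG\|_{L^2}\le\|B(G)-\mathbb E[Z\mid G]\|_{L^2}\le\|B(G)-Z\|_{L^2}.$$
Consequently $\int|B-L|^2d\mu=\|Z-LG\|_{L^2}^2\le8k^2\delta^2$. $\square$

## 4. The upper bounds in Theorem A

**Proposition 6.** If $\dim K\ge d$ and $f:\mathcal P_d\to\mathcal P(K)$ is $\eta$-admissible, then $\Delta_W(f)\le C\eta\log d$.

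*Proof.* Put $\gamma=\eta\log d$. Since $\Delta_W(f)\le1$ always, we may assume that $\gamma$ is below a small absolute constant. Lemmas 3 and 5 give a real-linear map $L:e^\perp\to u^\perp$ with $Lz=Az+O(\gamma)$ for unit vectors $z$. By (3),
$$|Lz|=1+O(\gamma),\qquad L(iz)=\pm iLz+O(\gamma).$$

The continuous function $z\mapsto|L(iz)-iLz|$ is $O(\gamma)$ where the sign is plus, and $2+O(\gamma)$ where it is minus. The unit sphere of $e^\perp$ is connected. Hence one sign $\sigma$ works for all $z$. Define
$$L_0z=\tfrac12\big(Lz-\sigma iL(iz)\big).$$
Then $L_0(iz)=\sigma iL_0z$ and $\|L_0-L\|=O(\gamma)$. Thus $L_0$ is linear or conjugate-linear, and all its singular values are $1+O(\gamma)$. Its polar decomposition gives an isometry $V:e^\perp\to u^\perp$ of the same type with $\|V-L_0\|=O(\gamma)$.

Extend $V$ to an isometry $U:\mathbb C^d\to K$ of that type by setting $Ue=u$. Every element of $\mathcal P_d$ has the form $P_{re+sz}$ with $r,s$ real and $z\perp e$ a unit vector. By (4),
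$$f(P_{re+sz})=P_{ru+sVz}+O(\gamma)=P_{U(re+sz)}+O(\gamma).\qquad\square$$

The upper bound in part 2 of Theorem A follows from Lemma 1(a) and Proposition 6. Part 3 follows from Lemma 1(b) and Proposition 6, because admissibility passes to restrictions.

For part 1, let $f:\mathcal P_d\to\mathcal P_d$ be an $\varepsilon$-symmetry. We may assume that $\varepsilon$ is below a small absolute constant. By Lemma 1(a), Section 2 applies with $\eta=\sqrt\varepsilon$. We use it to show that $f$ is almost onto.

Both $e^\perp$ and $u^\perp$ have real dimension $2d-2$. Fix a unit vector $w\in u^\perp$. Compose the map $B$ of Lemma 3 with the real-orthogonal projection of $u^\perp$ onto the complement of $\mathbb Rw$. This gives a continuous odd map $S^{2d-3}\to\mathbb R^{2d-3}$, which has a zero $z$ by the Borsuk–Ulam theorem.

Thus $Bz\in\mathbb Rw$, and $|Bz|=1+O(\sqrt\varepsilon)$. Replacing $z$ by $-z$ if necessary, we obtain $Az=w+O(\sqrt\varepsilon)$. By (4),
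$$f(P_{re+sz})=P_{ru+sw}+O(\sqrt\varepsilon)\qquad(r^2+s^2=1).$$
Every element of $\mathcal P_d$ has the form $P_{ru+sw}$ for some $r,s,w$. So for small $\varepsilon$ the hypothesis of Lemma 1(b) holds, and $f$ is $2\varepsilon$-admissible. Proposition 6 now gives $\Delta_W(f)\le C\varepsilon\log d$. $\square$

## 5. The lower bounds in Theorem A

We use the logarithmic spiral, which goes back to John [4] and was applied to this problem in [2], together with a variant of it.

Suppose first that $d\ge3$. Put $n=d-1$, and let $e_0,\dots,e_n$ be the standard basis. Consider the curves
$$h_1(s)=e^{is}\in\mathbb C,\qquad h_2(s)=(\cos s,\sin s)\in\mathbb C^2.$$
For $h\in\{h_1,h_2\}$ and $t>0$, define
$$G(x)=\big(x_j\,h(t\log|x_j|)\big)_{j=0}^n,$$
with zero coordinates sent to zero. The map $G$ preserves norms and commutes with scalars of modulus one. So $f(P_x)=P_{G(x)}$ defines a map into $\mathcal P_d$ or $\mathcal P_{2d}$, respectively.

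**The error in transition probabilities.** We use the elementary inequalities
$$|h_1(s)^*h_1(s')-1|\le|s-s'|,\qquad|h_2(s)^*h_2(s')-1|\le\tfrac12|s-s'|^2,$$
and $\sqrt{ab}\,|\log(a/b)|\le|a-b|$ for $a,b>0$. For unit vectors $x,y$, they bound $|G(x)^*G(y)-x^*y|$ in the two cases by
$$t\sum_j\sqrt{|x_jy_j|}\,\big||x_j|-|y_j|\big|\le\sqrt2\,t\qquad\text{and}\qquad\frac{t^2}2\sum_j\big(|x_j|-|y_j|\big)^2\le t^2.$$
Thus $f$ is a $3t$-symmetry in the first case and a $2t^2$-symmetry in the second.

**The distance to linear maps.** Let $T$ be linear with $\sup_P\|f(P)-T(P)\|\le\delta$. Put $u=\sqrt2\,G(e_0/\sqrt2)$, and put $Fz=\sqrt2\,G(z/\sqrt2)$ for unit vectors $z\perp e_0$. Then $u$ and $Fz$ are orthonormal, and
$$f(P_{(e_0+z)/\sqrt2})-f(P_{(e_0-z)/\sqrt2})=u(Fz)^*+(Fz)u^*.$$
Hence the real-linear map $Lz=T(e_0z^*+ze_0^*)u$ satisfies $|Lz-Fz|\le2\delta$ for unit vectors $z\perp e_0$.

Take $z=n^{-1/2}\sum_{j=1}^n\sigma_je_j$ with independent random signs $\sigma_j$. Then
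$$Fz-n^{-1/2}\sum_j\sigma_jFe_j=(Fz-Lz)+n^{-1/2}\sum_j\sigma_j(Le_j-Fe_j).$$
The right side has $L^2$ norm at most $4\delta$. For every choice of signs, the left side has norm
$$\big|h(-t\log\sqrt{2n})-h(-t\log\sqrt2)\big|=2\big|\sin(\tfrac t4\log n)\big|.$$
Therefore $\Delta(f)\ge\frac12|\sin(\frac t4\log n)|$. Choosing $t=\min\{\varepsilon/3,1/\log n\}$ for $h_1$, and $t=\min\{\sqrt{\varepsilon/2},1/\log n\}$ for $h_2$, proves both lower bounds.

**The case $d=2$.** Change the identity map, or the inclusion $\mathcal P_2\subset\mathcal P_4$, at a single point $P_e$, sending it to $Q$. Linear maps are continuous, so $\Delta(f)\ge\frac12\|Q-P_e\|$. For part 1, choose $Q\in\mathcal P_2$ with $\|Q-P_e\|=\varepsilon$. For part 2, choose $Q=P_{\sqrt{1-\varepsilon}\,e+\sqrt\varepsilon\,w}$ with a unit vector $w\perp\mathbb C^2$, so that $\|Q-P_e\|=\sqrt\varepsilon$. Both maps are $\varepsilon$-symmetries. This completes the proof of Theorem A. $\square$

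## 6. The upper bounds in Theorem B

Let $f:\mathcal P_d\to\mathrm{Herm}_n$ be an $\varepsilon$-symmetry, and let $\mu=\sum_ip_i\delta_{P_i}$ be a finitely supported probability measure. Form the real Gram matrices
$$\Gamma=\big(\sqrt{p_ip_j}\operatorname{tr}P_iP_j\big),\qquad\Gamma'=\big(\sqrt{p_ip_j}\operatorname{tr}f(P_i)f(P_j)\big),$$
and put $E=\Gamma'-\Gamma$. Then $\|E\|_2\le\varepsilon$ and $|\operatorname{tr}E|\le\varepsilon$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto the ranges of $\Gamma$ and $\Gamma'$. Their ranks are at most $d^2$ and $n^2$.

As $\ell$ runs over the real linear functionals on $\mathrm{Herm}_d$, the vector $(\sqrt{p_i}\,\ell(P_i))_i$ runs over the range of $\Gamma$. Least squares in each orthonormal coordinate of $\mathrm{Herm}_n$ therefore gives
$$\min_T\int\|f-T\|_2^2\,d\mu=\operatorname{tr}(\Pi^\perp\Gamma').\tag{8}$$

**Part 2.** Since $\Pi^\perp\Gamma=0$ and $\|\Pi\|_2\le d$,
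$$\operatorname{tr}(\Pi^\perp\Gamma')=\operatorname{tr}E-\operatorname{tr}\Pi E\le(d+1)\varepsilon.$$
Lemma 4 gives $\Delta_2(f)\le\sqrt{(d+1)\varepsilon}$.

**Part 1.** Let $n=d$. The unitarily invariant probability measure on $\mathcal P_d$ satisfies
$$\int(\operatorname{tr}XP)^2\,dP=\frac{\operatorname{tr}X^2+(\operatorname{tr}X)^2}{d(d+1)}\qquad(X\in\mathrm{Herm}_d).$$
By Carathéodory's theorem, some finitely supported probability measure $\nu$ has the same second moments. Given any finitely supported probability measure $\mu_0$, apply (8) to $\mu=(\mu_0+\nu)/2$.

The nonzero eigenvalues of $\Gamma$ are those of the quadratic form $X\mapsto\int(\operatorname{tr}XP)^2d\mu$. Hence $\operatorname{rank}\Pi=d^2\ge\operatorname{rank}\Pi'$, and these eigenvalues are at least $\lambda=1/(2d(d+1))$. It follows that
$$\|\Pi^\perp\Pi'\|_2^2=\operatorname{rank}\Pi'-\operatorname{tr}\Pi\Pi'\le\operatorname{rank}\Pi-\operatorname{tr}\Pi\Pi'=\|\Pi(I-\Pi')\|_2^2$$
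and
$$\lambda\|\Pi(I-\Pi')\|_2\le\|\Gamma(I-\Pi')\|_2=\|E(I-\Pi')\|_2\le\varepsilon.$$
Using $\Gamma'=\Pi'\Gamma'$ and $\Gamma'\Pi^\perp=E\Pi^\perp$, we obtain
$$\operatorname{tr}(\Pi^\perp\Gamma')=\operatorname{tr}(\Pi^\perp\Pi'E\,\Pi^\perp)\le\|\Pi^\perp\Pi'\|_2\|E\|_2\le\varepsilon^2/\lambda.$$

Since $\mu_0\le2\mu$, some linear $T$ satisfies
$$\int\|f-T\|_2^2\,d\mu_0\le4d(d+1)\varepsilon^2\le(2d+1)^2\varepsilon^2.$$
Lemma 4 gives $\Delta_2(f)\le(2d+1)\varepsilon$. The choice $T=0$ gives $\Delta_2(f)\le\sqrt{1+\varepsilon}\le\sqrt2$. $\square$

## 7. The lower bounds in Theorem B

For bounded $d$, the examples of Section 5 suffice after decreasing $c$. So let $d$ be large, and put $M=d^4+1$ and $m=2M$. We shall choose $m$ almost orthogonal projections and rotate them as if they were orthonormal. There are too many of them for a linear map to do the same.

**Lemma 7.** There are $X_1,\dots,X_m\in\mathcal P_d$ and $0<\tau<1$, with $\tau\le C(\log d)/d$, such that $\operatorname{tr}X_iX_j\le\tau$ for $i\ne j$ and
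$$\sum_{i:\ \operatorname{tr}PX_i>\tau}\operatorname{tr}PX_i\le36\qquad(P\in\mathcal P_d).$$

*Proof.* We use the usual net argument for restricted isometry bounds. Put $k=\lfloor d/\log(9m)\rfloor$ and $\tau=36/k$. For large $d$ we have $\tau<1$ and $\tau\le C(\log d)/d$. Let $X_i=P_{x_i}$, where the $x_i$ are independent and uniform on $\{\pm d^{-1/2}\}^d$.

By Hoeffding's inequality, the probability that $\operatorname{tr}X_iX_j>\tau$ for some $i\ne j$ is at most $m^2e^{-d\tau/2}\le m^2(9m)^{-18}$.

For a $k$-element set $I$, let $Y_I$ be the real matrix with columns $x_i$, $i\in I$. For fixed real unit vectors $\alpha,\beta$, Hoeffding's inequality gives
$$\Pr(\beta^TY_I\alpha>3)\le e^{-9d/2}.$$
The unit spheres of $\mathbb R^k$ and $\mathbb R^d$ have $1/4$-nets of sizes at most $9^k$ and $9^d$. The norm $\|Y_I\|$ is at most twice the maximum of $\beta^TY_I\alpha$ over these nets. So the probability that $\|Y_I\|>6$ for some $I$ is at most
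$$m^k9^{k+d}e^{-9d/2}\le e^{-d}.$$

Choose an outcome that avoids both bad events. Then $\|\sum_{i\in I}X_i\|\le36$ whenever $|I|\le k$. For any $P$, fewer than $k$ of the numbers $\operatorname{tr}PX_i$ can therefore exceed $36/k$, and their sum is at most $36$. $\square$

Let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$, and define the linear map $S:\mathbb R^m\to\mathrm{Herm}_d$ by $Se_i=X_i$. Then $S^*S=I+N$, where $|N_{ij}|\le\tau$.

Put $a(P)=S^*P=(\operatorname{tr}PX_i)_i$. Let $b(P)$ be obtained from $a(P)$ by replacing every entry that is at most $\tau$ by zero. Then
$$\|b(P)\|_{\ell^1}\le36,\qquad\|a(P)-b(P)\|_{\ell^\infty}\le\tau,\qquad b(X_i)=e_i.\tag{9}$$

The space $\mathrm{Herm}_d\otimes_{\mathbb R}\mathrm{Herm}_d$ has dimension $d^4<M$. So there are real numbers $c_j$ with
$$\sum_{j=1}^Mc_j\,X_j\otimes X_{M+j}=0,\qquad\sum_{j=1}^M|c_j|=1.\tag{10}$$
Choose signs $\sigma_j$ with $\sigma_jc_j=|c_j|$. Define a skew-symmetric signed permutation matrix $R$ by
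$$Re_j=\sigma_je_{M+j},\qquad Re_{M+j}=-\sigma_je_j\qquad(j\le M).$$
Let $0<\theta\le1$. Below, $a,b$ denote the vectors belonging to $P$, and $a',b'$ those belonging to $Q$.

**Part 1.** The matrix $\Omega=\cos\theta\,I+\sin\theta\,R$ is orthogonal, and $D=\Omega-I$ has norm at most $2\theta$ on $\ell^1$. Define
$$f(P)=P+SD\,b(P)\in\mathrm{Herm}_d.$$
By (9),
$$\begin{aligned}
\operatorname{tr}f(P)f(Q)-\operatorname{tr}PQ
&=a\cdot Db'+Db\cdot a'+Db\cdot(I+N)Db'\\
&=b\cdot Db'+Db\cdot b'+Db\cdot Db'+O(\tau\theta)\\
&=\Omega b\cdot\Omega b'-b\cdot b'+O(\tau\theta)=O(\tau\theta).
\end{aligned}$$

For $j\le M$ we have $f(X_j)=\cos\theta\,X_j+\sigma_j\sin\theta\,X_{M+j}$. For any linear $T$, the form $(X,Y)\mapsto\operatorname{tr}[(\cos\theta\,X-T(X))Y]$ is real-bilinear. So (10) gives
$$\sum_{j=1}^Mc_j\operatorname{tr}\big[(f(X_j)-T(X_j))X_{M+j}\big]=\sin\theta.$$
Hence $\Delta(f)\ge\sin\theta$. Take $\theta=\min\{1,c\varepsilon/\tau\}$ with $c$ small. Then $f$ is an $\varepsilon$-symmetry with the required lower bound.

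**Part 2.** Put $\alpha=\cos\theta-1$, and define
$$f(P)=\big(P+\alpha S\,b(P)\big)\oplus\big(\sin\theta\,SR\,b(P)\big)\in\mathrm{Herm}_{2d}.$$
Since $|\alpha|\le\theta^2/2$, the bounds (9) give
$$\begin{aligned}
\operatorname{tr}f(P)f(Q)-\operatorname{tr}PQ
&=\alpha(a\cdot b'+b\cdot a')+\alpha^2\,b\cdot(I+N)b'+\sin^2\theta\;Rb\cdot(I+N)Rb'\\
&=(2\alpha+\alpha^2+\sin^2\theta)\,b\cdot b'+O(\tau\theta^2)=O(\tau\theta^2).
\end{aligned}$$
For any linear $T$, (10) gives
$$\sum_{j=1}^Mc_j\operatorname{tr}\big[(f(X_j)-T(X_j))(0\oplus X_{M+j})\big]=\sin\theta.$$
Hence $\Delta(f)\ge\sin\theta$. Taking $\theta=\min\{1,\sqrt{c\varepsilon/\tau}\}$ with $c$ small completes the proof of Theorem B. $\square$

## References

1. J. Cuesta, *(Co-)type and the linear stability of Wigner's symmetry theorem*, arXiv:1907.05733.
2. J. Cuesta and M. M. Wolf, *Are almost-symmetries almost linear?*, arXiv:1812.10019.
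3. P. Enflo, J. Lindenstrauss and G. Pisier, *On the "three space problem"*, Math. Scand. 36 (1975), 199–210.
4. F. John, *Rotation and strain*, Comm. Pure Appl. Math. 14 (1961), 391–413.
5. D. Ilišević and A. Turnšek, *Stability of the Wigner equation – a singular case*, J. Math. Anal. Appl. 429 (2015).
6. N. J. Kalton, *A remark on quasi-isometries*, Proc. Amer. Math. Soc. 131 (2003), 1225–1231.
7. S. Looi, *Stability of isometries of quantum states*, arXiv:2609.37133.
8. L. Molnár, *An algebraic approach to Wigner's unitary-antiunitary theorem*, J. Austral. Math. Soc. Ser. A 65 (1998), 354–369.
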